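\documentclass[11pt]{amsart}
\usepackage[text={428pt,660pt},centering]{geometry}
\usepackage{amssymb,mathtools,microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\ep}{\varepsilon}
\newcommand{\io}{\mathrm{o}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[The disordered $\nabla\phi$ model with non-convex potential]{Strict convexity and quantitative homogenization of the disordered $\nabla\phi$ model with non-convex potential}
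\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the two-dimensional $\nabla\phi$ model with a non-convex potential, in a quenched Gaussian field whose spectral density is of order $|k|^a$ with $0<a<1$. We prove that the surface tension is strictly convex at every tilt and every temperature, with a polynomial modulus, however weak the field and however large the non-convexity. We also prove algebraic rates of convergence for the finite-volume surface tension and, under general smooth boundary conditions, for the interface towards its limit shape. Every tilt is shown to carry an ergodic gradient Gibbs state. The proofs are variational. Convexity of the potential is replaced by a folding construction, which turns two macroscopically different near-minimizers into many competitors, among which the random field selects a better one.
\end{abstract}

\maketitle
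\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

On large scales, the interface between two phases minimizes the integral of a surface tension. Whether this principle determines the interface depends on strict convexity. If the surface tension is affine between two tilts, then these tilts may coexist, the Wulff crystal has an edge, and boundary values need no longer determine the shape. Deciding strict convexity from the microscopic interaction is therefore a basic problem in the theory of random interfaces.

We study this problem for the $\nabla\phi$ model on $\Z^2$ in a random field. The interface is a function $\phi:\Z^2\to\R$, with formal Hamiltonian
\begin{equation*}
\sum_{x}\sum_{i=1}^2 V\big(\phi(x+e_i)-\phi(x)\big)-\sum_x\eta(x)\phi(x).
\end{equation*}
We fix $a\in(0,1)$ and $\Lambda\ge1$ and make the following assumptions.
\begin{enumerate}
\item[(i)] $V\in C^2(\R)$ satisfies $\Lambda^{-1}t^2-\Lambda\le V(t)\le\Lambda(1+t^2)$ and $V''\le\Lambda$.
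\item[(ii)] $V=V_0+W$, where $V_0$ is convex and $|W(t)-W(t')|\le\Lambda(1+|t-t'|)$.
\item[(iii)] $\eta$ is a centered stationary Gaussian field, with a spectral density $S$ such that
\begin{equation}\label{e.spec}
\Lambda^{-1}|k|^a\le S(k)\le\Lambda|k|^a,\qquad k\in[-\pi,\pi]^2.
\end{equation}
\end{enumerate}
Since $\Lambda$ is arbitrary, the field may be arbitrarily weak and the potential arbitrarily far from convex. Examples are $V(t)=t^2+K\cos t$ for any $K$, the potentials of Biskup and Koteck\'y~\cite{BK}, and all smooth multiple-well potentials which are quadratic and growing outside a compact set. A field as in (iii) arises from the coupling $\sum\nabla h\cdot\nabla\phi$ to a self-affine Gaussian substrate $h$ of roughness exponent $1-a/2\in(\frac12,1)$.

Let $\nu(Q_N,p)$ be the quenched free energy per site in a square of side $N$ with affine boundary values of slope $p$; see~\eqref{e.nu}. Throughout, the inverse temperature satisfies $\beta\ge1$. This is no restriction, because the assumptions are stable under multiplying $V$ and $\eta$ by a positive constant. Our first result constructs the surface tension, with a rate.

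\begin{theorem}[Quantitative convergence of the surface tension]\label{t.rate}
There exist a function $\bar\nu:\R^2\to\R$ and a constant $C:=C(a,\Lambda)<\infty$ such that, for all $N\ge2$ and $p\in\R^2$,
\begin{equation*}
|\nu(Q_N,p)-\bar\nu(p)|\le CN^{-a/4}(1+|p|^2).
\end{equation*}
\end{theorem}

The main result is that the disorder removes every flat piece of $\bar\nu$.

\begin{theorem}[Strict convexity]\label{t.strict}
There exists a constant $c:=c(a,\Lambda)>0$ such that, for all $p,q\in\R^2$,
\begin{equation}\label{e.strict}
\frac{\bar\nu(p)+\bar\nu(q)}2-\bar\nu\Big(\frac{p+q}2\Big)\ge c\left(\frac{|p-q|}{(1+|p|+|q|)^2}\right)^{\frac{12}{1-a}}.
\end{equation}
\end{theorem}

For uniformly convex potentials without a field, the surface tension was constructed by Funaki and Spohn~\cite{FS} and shown to be uniformly convex by Deuschel, Giacomin and Ioffe~\cite{DGI}. Sheffield~\cite{Sh} proved strict convexity for general convex potentials. Our starting point is the article of Dario~\cite{Da}, who adapted the variational approach to homogenization of Armstrong and Smart~\cite{AS}. He obtained algebraic rates for the surface tension and for the field with affine boundary values, and pointed to general boundary conditions, disorder and potentials which are not uniformly convex as further objectives. For uniformly convex potentials, much finer results were later proved in~\cite{AWu,AD}.

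Without convexity, a qualitative variational principle still holds~\cite{KL}. Strict convexity was established in perturbative regimes: at high temperature by Cotar, Deuschel and M\"uller~\cite{CDM}, and at low temperature and small tilt by Adams, Koteck\'y and M\"uller~\cite{AKM}. Outside these regimes phase transitions occur~\cite{BK}. Buchholz, Cotar and Schweiger~\cite{BCS} recently identified the scaling limit at zero tilt for a large class of non-convex potentials at all temperatures. They note that, for a general non-zero tilt, even the existence of an ergodic gradient Gibbs measure is an open problem.

Gradient models in an i.i.d.\ field were studied in~\cite{EK,CK,DHP}. In two dimensions this is the endpoint $a=0$ of~\eqref{e.spec}, where neither covariant gradient states~\cite{EK} nor the surface tension~\cite{CK} exist. That disorder can round first-order transitions was predicted by Imry and Ma~\cite{IM} and proved for spin systems by Aizenman and Wehr~\cite{AW}. Buchholz and Cotar~\cite{BC} used this argument to show that disorder in the potential can remove the coexistence of zero-tilt states. The Aizenman--Wehr argument needs the effect of a change of boundary condition to be of the order of the perimeter. Changing the tilt of the boundary values can instead cost an energy of the order of the area. To our knowledge, Theorem~\ref{t.strict} is the first rounding result for transitions in which the tilt jumps.

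\subsection{Notations and assumptions}

\subsubsection{Squares and functions} We set $Q_N:=\{0,\ldots,N\}^2$, $Q_N^\io:=\{1,\ldots,N-1\}^2$, $\partial Q_N:=Q_N\setminus Q_N^\io$ and $Q_N^-:=\{0,\ldots,N-1\}^2$, and use the same symbols for translated squares. The space $h^1_0(Q)$ consists of the functions on $\Z^2$ which vanish outside $Q^\io$. We write $l_p(x):=p\cdot x$, $\V(q):=V(q_1)+V(q_2)$ and $\eta(\psi):=\sum_x\eta(x)\psi(x)$. For integers $L,\ell\ge1$ we define
\begin{equation*}
\nabla_i^L\psi(x):=\frac{\psi(x+Le_i)-\psi(x)}{L},\qquad A_\ell\psi(x):=\frac1{\ell^2}\sum_{y\in x+Q_\ell^-}\psi(y),
\end{equation*}
together with $\nabla^L:=(\nabla^L_1,\nabla^L_2)$ and $\nabla:=\nabla^1$. When working in $Q_N$, we put
\begin{equation*}
\|F\|^2:=N^{-2}\sum_{x\in Q_N^-}\E|F(x)|^2 .
\end{equation*}
We denote by $\|\nabla\nabla u\|^2$ the sum of the squares of all second differences of $u$ which involve only points of $Q_N$, divided by $N^2$.

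\subsubsection{The model} For a square $Q$ of side $N$ and a deterministic function $g$, let
\begin{equation}\label{e.nu}
\nu(Q,g):=-\frac1{\beta N^2}\,\E\log\int_{g+h^1_0(Q)}\exp\Big(-\beta\sum_{Q^-}\V(\nabla\phi)+\beta\sum_{Q^\io}\eta\phi\Big)\,d\phi,
\end{equation}
and $\nu(Q,p):=\nu(Q,l_p)$. The \emph{Gibbs field} with boundary data $g$ is the random function whose conditional density given $\eta$ is proportional to this integrand. The symbol $\E$ averages over all sources of randomness. Since $\eta$ is stationary and centered, $\nu(Q,g)$ is unchanged if we translate $Q$ and $g$ together, or add a constant to $g$.

\subsubsection{Constants} Unless stated otherwise, $c$ and $C$ are positive constants depending only on $a$ and $\Lambda$. In particular they do not depend on $\beta$.

\subsection{Main results}

Theorems~\ref{t.rate} and~\ref{t.strict} have two further counterparts. The first concerns the shape of the interface. Let $U:=(0,1)^2$ and let $u_0\in C^2(\R^2)$ have bounded first and second derivatives. By Theorem~\ref{t.strict} and the quadratic growth of $\bar\nu$, the functional $J(v):=\int_U\bar\nu(\nabla v)$ has a unique minimizer $\bar u$ in $u_0+H^1_0(U)$.

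\begin{theorem}[Convergence to the limit shape]\label{t.shape}
Let $\phi_N$ be the Gibbs field in $Q_N$ with boundary data $g_N:=Nu_0(\cdot/N)$. There exist $\alpha:=\alpha(a)>0$ and $C:=C(a,\Lambda,u_0)<\infty$ such that
\begin{equation*}
|\nu(Q_N,g_N)-J(\bar u)|+\E\big\|N^{-1}\phi_N(\lfloor N\cdot\rfloor)-\bar u\big\|_{L^2(U)}\le CN^{-\alpha}.
\end{equation*}
\end{theorem}

The second concerns infinite-volume states. A \emph{Gibbs state} is a joint law of $\eta$ and of a function $\phi:\Z^2\to\R$ modulo constants, with the prescribed marginal for $\eta$, which is preserved when $\phi$ is resampled in any finite set from the Gibbs measure given $\eta$ and the values outside.

\begin{theorem}[Ergodic states of every tilt]\label{t.erg}
For each $p\in\R^2$ there exists a Gibbs state which is invariant and ergodic under translations, with $\E|\nabla\phi(0)|^2<\infty$ and $\E\nabla\phi(0)=p$.
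\end{theorem}

\begin{remark}
The estimate~\eqref{e.strict} is uniform in $\beta$, and as such it is false without disorder. Indeed, for $\eta=0$ the surface tension converges as $\beta\to\infty$ to $V^{**}(p_1)+V^{**}(p_2)$, where $V^{**}$ is the convex envelope of $V$. The lower bound is Jensen's inequality, and the upper bound comes from profiles of the form $u_1(x_1)+u_2(x_2)$. This limit has flat pieces whenever $V$ is not convex.
\end{remark}

\begin{remark}
Our results are restricted to two dimensions and to $a<1$. We do not claim uniqueness of the Gibbs state, nor optimality of the exponents. The following heuristic, which plays no part in the proofs, suggests that some restriction on $a$ is needed. A lens of one tilt inside another, of width $T$ and length $R$, costs about $R+T^3/R$, a balance familiar from~\cite{KM}. It gains about $T^{(3-a)/2}R^{1/2}$ from the field. For $R=T^{3/2}$ the gain prevails when $a<\frac32$. We leave open the range $1\le a<\frac32$, as well as the i.i.d.\ field in three dimensions, where the same count is marginal.
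\end{remark}

\subsection{Strategy of the proof}

As in~\cite{Da}, we write $\nu$ as the minimum of an energy minus an entropy. There, displacement convexity shows that two near-minimizers have almost the same gradient. We show instead that they have almost the same \emph{large-scale} gradient (Proposition~\ref{p.comp}).

Suppose that two near-minimizers have different large-scale gradients. The level sets of their difference then cut the square into long thin strips. By following one field and then the other on alternate strips, we obtain another near-minimizer. This operation, which we call folding, is related to Sheffield's cluster swapping~\cite{Sh}. On each strip we may also insert a lens at almost no cost. We then rotate one spectral component of the field by a small angle $\ep$ towards an independent copy, and insert exactly those lenses which the copy favors. The rotation preserves the law of the field and costs an amount of order $\ep^2$, while the choice of lenses gains an amount of order $\ep$. For $a<1$ the gain exceeds all the costs, which contradicts near-minimality.

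Folding also gives Theorem~\ref{t.rate}. It averages two fields up to a bounded error, and so suppresses thermal fluctuations when iterated. The fluctuations caused by the disorder are first converted into thermal ones by Talagrand's transport inequality.

\subsection{Outline of the paper} Section~\ref{s.prelim} contains preliminaries and Section~\ref{s.constr} the two basic constructions. Theorem~\ref{t.rate} is proved in Section~\ref{s.rate}, Theorem~\ref{t.strict} in Section~\ref{s.strict}, and Theorems~\ref{t.shape} and~\ref{t.erg} in Section~\ref{s.shape}.

\section{Preliminaries}\label{s.prelim}

\subsection{The entropy and some of its properties}

For a square integrable random vector $X$ and a $\sigma$-algebra $\G$, let $h(X|\G)\in[-\infty,\infty)$ be the expected differential entropy $-\int\rho\log\rho$ of the conditional law of $X$. We write $H$ for the Shannon entropy of a discrete variable. We use the chain rule, the change of variables formula, and the fact that conditioning decreases entropy; see~\cite{CT}. We also need three bounds. If $X$ is real, $Y$ is $\G$-measurable and $n$ is integer-valued, then for $T\ge2$,
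\begin{align}
h(X|\G)&\le C+\E[|X-Y|^2]^{1/2},\label{e.ent1}\\
H(n)&\le\E|n|\log T+\frac2{T-1}.\label{e.ent2}
\end{align}
These follow by comparison with a Gaussian law and with the law proportional to $T^{-|n|}$, respectively. Finally, for a vector $X$ and any discrete variable $n$,
\begin{equation}\label{e.ent3}
h(X|\G,n)\ge h(X|\G)-H(n|\G).
\end{equation}

\subsection{Variational formula for the surface tension}

Since $a>0$, the function $S(k)/|k|^2$ is integrable. Hence $b:=\nabla(-\Delta)^{-1}\eta$ is a well-defined centered stationary Gaussian vector field, with
\begin{equation}\label{e.b}
\E|b(0)|^2\le C\int\frac{S(k)}{|k|^2}\,dk\le C,\qquad \eta(\psi)=\sum_x b(x)\cdot\nabla\psi(x)
\end{equation}
for all finitely supported $\psi$.

An \emph{admissible field} in $Q_N$ with boundary data $g$ is a square integrable random element $\phi$ of $g+h^1_0(Q_N)$, coupled with a copy of $\eta$, such that $h(\phi|\eta)>-\infty$. Entropies of fields always refer to their interior values. We set
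\begin{equation*}
\En(\phi):=\frac1{N^2}\sum_{Q_N^-}\E\,\V(\nabla\phi),\qquad
\F(\phi):=\En(\phi)-\frac{\E\,\eta(\phi-g)}{N^2}-\frac{h(\phi|\eta)}{\beta N^2}.
\end{equation*}
Note that $\F$ depends on the coupling with $\eta$. Since $b$ is centered, $\E\,\eta(\phi-g)=\sum_{Q_N^-}\E[b\cdot\nabla\phi]$. The Gibbs variational principle, applied for each value of $\eta$, gives
\begin{equation}\label{e.var}
\nu(Q_N,g)=\min\{\F(\phi):\phi\text{ admissible with boundary data }g\},
\end{equation}
and the Gibbs field is a minimizer. If an admissible field is chosen at random from a family, independently of $\eta$, then its value of $\F$ is at most the average value over the family.

From (i), \eqref{e.ent1} and~\eqref{e.b}, and by testing~\eqref{e.var} with $g$ plus independent uniform variables, we obtain
\begin{equation}\label{e.apriori}
\F(\phi)\ge c\|\nabla\phi\|^2-C,\qquad \nu(Q_N,g)\le C(1+\|\nabla g\|^2).
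\end{equation}
Assumption (i) also implies
\begin{equation}\label{e.Vprime}
|V'(t)|\le C(1+|t|),
\end{equation}
as one sees by taking $r=\pm(1+|t|)$ in $-\Lambda\le V(t)+rV'(t)+\Lambda r^2/2$. By Jensen's inequality, and by adding an affine function to a Gibbs field, it follows that
\begin{equation}\label{e.lip}
\begin{gathered}
c|p|^2-C\le\nu(Q_N,p)\le C(1+|p|^2),\\
|\nu(Q_N,p)-\nu(Q_N,q)|\le C(1+|p|+|q|)|p-q|.
\end{gathered}
\end{equation}

\subsection{Optimal transport}

Talagrand's inequality~\cite{Ta} states that a probability measure on $\R^{\Z^2}$, of relative entropy $I$ with respect to the standard Gaussian product measure, can be coupled with that measure so that the expected squared $\ell^2$ distance is at most $2I$. We use it in the following form.

\begin{lemma}\label{l.tal}
Let $\xi$ be a field of independent standard Gaussians, coupled with a random vector $\phi$, and let $X$ be a discrete function of $\phi$. There is a copy $\xi'$ of $\xi$ which is independent of $X$, is conditionally independent of $\phi$ given $(\xi,X)$, and satisfies $\E\|\xi-\xi'\|_{\ell^2}^2\le2H(X)$.
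\end{lemma}

\begin{proof}
The law of $\xi$ given $X=x$ has density at most $1/\mathbb P(X=x)$. Apply Talagrand's inequality for each $x$, and sample $\xi'$ given $(\xi,X)$ from the resulting coupling.
\end{proof}

\subsection{Functional inequalities on the lattice}

We use the Poincar\'e inequality on squares, in $\ell^1$ and in $\ell^2$. We also use the standard bounds, for finitely supported $\psi$ on $\Z^2$ and $q\in\{1,2\}$,
\begin{equation}\label{e.func}
\|\nabla_i^L\psi\|_{\ell^q}\le\|\nabla_i\psi\|_{\ell^q},\qquad
\|\psi-A_L\psi\|_{\ell^q}\le CL\|\nabla\psi\|_{\ell^q},\qquad
\|\psi\|_{\ell^2}\le C\|\nabla\psi\|_{\ell^1}.
\end{equation}

\section{Patching and folding}\label{s.constr}

\subsection{Patching}

Let $z+Q_n\subseteq Q_N$, for $z\in\mathcal Z$, be squares such that the sets $z+Q_n^-$ are disjoint. We call them cells. Let $g$ and $(g_z)$ be deterministic functions, and let $g_z+\psi_z$ be the Gibbs field in $z+Q_n$ with boundary data $g_z$. We take these fields conditionally independent given $\eta$. The \emph{patched field} is
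\begin{equation*}
\Psi:=g+\sum_{z\in\mathcal Z}\psi_z+\vartheta,
\end{equation*}
where $\vartheta$ takes independent uniform values in $[-\frac12,\frac12]$ at the points of $Q_N^\io$ which are interior to no cell, and vanishes elsewhere.

\begin{lemma}[Patching]\label{l.patch}
Suppose that $|\nabla g|\le K$ and $|\nabla g_z|\le K$, with $K\ge1$. Let $\varrho$ be the fraction of points of $Q_N^-$ which are interior to no cell, and $m^2:=N^{-2}\sum_z\sum_{z+Q_n^-}|\nabla g-\nabla g_z|^2$. Then $\Psi$ is admissible, $\|\nabla\Psi\|\le CK$, $\|\Psi-g\|\le CKn$, and
\begin{equation*}
\F(\Psi)\le\frac{n^2}{N^2}\sum_{z\in\mathcal Z}\nu(z+Q_n,g_z)+CKm+CK^2\varrho^{1/2}.
\end{equation*}
\end{lemma}

\begin{proof}
The first two bounds follow from~\eqref{e.apriori} and the Poincar\'e inequality. The entropy and the field term of $\Psi$ are the sums of those of the cells, since $\vartheta$ contributes to neither. On $z+Q_n^-$, the gradient of $\Psi$ differs from that of $g_z+\psi_z$ by $\nabla(g-g_z)+\nabla\vartheta$. The function $\nabla\vartheta$ is bounded and is supported on at most $3\varrho N^2$ points. At the remaining points of $Q_N^-$, of which there are at most $\varrho N^2$, we have $|\nabla\Psi|\le CK$. We conclude by~\eqref{e.Vprime} and the Cauchy--Schwarz inequality.
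\end{proof}

\subsection{Folding}

Let $\phi_1,\phi_2$ be square integrable random elements of $g+h^1_0(Q_N)$, and let $D:=\phi_1-\phi_2$. The construction uses the following data.
\begin{itemize}
\item A number $T\ge2$, and a uniform variable $\tau$ in $[0,2T)$ independent of $(\phi_1,\phi_2)$. We set $c_j:=\tau+2jT$ for $j\in\Z$, and $f(t):=\min_j|t-c_j|$.
\item A deterministic $\chi\in h^1_0(Q_N)$ with $0\le\chi\le T$ and $|\nabla_i\chi|\le\kappa\le1$. For $j\in\Z$ and each connected component $B$ of $\{\chi>0\}$, we define the \emph{lens}
\begin{equation*}
Y_{j,B}:=2\big(\chi-|D-c_j|\big)_+\mathbf 1_B.
\end{equation*}
At each point at most one lens is non-zero.
\item Random bits $\omega_{j,B}\in\{0,1\}$, each of which equals $1$ with conditional probability $\frac12$ given $(\phi_1,\phi_2,\tau)$. They need not be independent.
\end{itemize}
The \emph{folded fields} are
\begin{equation}\label{e.fold}
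\phi^\pm:=\frac{\phi_1+\phi_2}2\pm\frac12\Big(f(D)-f(0)+\sum_{j,B}\omega_{j,B}Y_{j,B}\Big).
\end{equation}
They belong to $g+h^1_0(Q_N)$ and their sum is $\phi_1+\phi_2$.

\begin{lemma}[Folding]\label{l.fold}
Let $M\ge1+\|\nabla\phi_1\|+\|\nabla\phi_2\|$ and let $\G$ be a $\sigma$-algebra for which $\tau$ is measurable. Then
\begin{align}
\En(\phi^+)+\En(\phi^-)&\le\En(\phi_1)+\En(\phi_2)+C\kappa^2+CM^2T^{-1},\label{e.foldE}\\
h(\phi^+|\G)+h(\phi^-|\G)&\ge h(\phi_1,\phi_2|\G)-CN^2MT^{-1}\log T.\label{e.foldH}
\end{align}
\end{lemma}

\begin{proof}
Let $F(x,t):=f(t)+2\sum_{j,B}\omega_{j,B}(\chi(x)-|t-c_j|)_+\mathbf 1_B(x)$. The function $F(x,\cdot)$ is continuous and piecewise affine with slopes $\pm1$. Its slope can change only at the \emph{breakpoints}
\begin{equation*}
c_j-\chi(x),\qquad c_j,\qquad c_j+\chi(x),\qquad c_j+T\qquad(j\in\Z).
\end{equation*}
For neighbors $x,y$ we have $|F(x,t)-F(y,t)|\le2\kappa$.

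Consider an edge from $x$ to $y=x+e_i$, and write $u:=D(x)$, $v:=D(y)$ and $w:=(u+v)/2$. Call the edge \emph{regular} if $w$ is at distance more than $|v-u|+1$ from all the breakpoints of $x$. Since $\tau$ is uniform,
\begin{equation}\label{e.irreg}
\mathbb P(\text{the edge is not regular}\mid\phi_1,\phi_2)\le4(1+|v-u|)/T.
\end{equation}

\medskip
\textit{Step 1. The energy.} Let $r$ be the increment of $(\phi_1+\phi_2)/2$ along the edge, and $G(t):=V(r+t/2)+V(r-t/2)$. The function $G$ is even and $G''\le\Lambda/2$. The energy of the pair on this edge is $G(v-u)$ before folding and $G(t)$ after, where $t:=F(y,v)-F(x,u)$.

Suppose that the edge is regular. Then $t=\pm(v-u)$ and the energy is unchanged, unless $|w-c_j|<\chi(x)$ for some $j$ and the corresponding bit is $1$. In that case, let $\varsigma$ be the sign of $w-c_j$. We have $t=2\nabla_i\chi(x)-\varsigma(v-u)$, and so
\begin{equation*}
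G(t)=G\big(v-u-2\varsigma\nabla_i\chi(x)\big)\le G(v-u)-2\varsigma\nabla_i\chi(x)G'(v-u)+\Lambda\kappa^2.
\end{equation*}
Given $(\phi_1,\phi_2)$, this case occurs with $\varsigma=1$ and with $\varsigma=-1$ with the same probability. Indeed, $w-\tau$ is uniform modulo $2T$, the breakpoints are symmetric about $c_j$, and the bit is fair given $(\phi_1,\phi_2,\tau)$. The linear term therefore has zero expectation.

On any edge we have $|t|\le|v-u|+2$. Let $t'$ be the point of $[-|v-u|,|v-u|]$ nearest to $t$. The convexity of $V_0$ and the bound on $W$ give $G(t')\le G(v-u)+2\Lambda(1+|v-u|)$. With~\eqref{e.Vprime} this yields
\begin{equation*}
G(t)\le G(v-u)+C\big(1+|\nabla\phi_1(x)|+|\nabla\phi_2(x)|\big).
\end{equation*}
We use this bound on edges which are not regular. By~\eqref{e.irreg}, summing over the edges proves~\eqref{e.foldE}.

\medskip
\textit{Step 2. The entropy.} The breakpoints of $x$ divide $\R$ into half-open intervals, four for each $j$, some of them possibly empty. We number them consecutively, in the same way for all $x$, and let $m(x)$ be the number of the interval containing $D(x)$. Let $\omega(x):=\omega_{j,B}$ if $x\in B$ and $D(x)\in[c_j-\chi(x),c_j+\chi(x))$, and $\omega(x):=0$ if there is no such pair $(j,B)$. Set $n(x):=2m(x)+\omega(x)$.

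We have $F(x,D(x))=\pm D(x)+\text{const}$, where the sign and the constant are determined by $\tau$ and $n(x)$. Given $\G$ and $n$, the pair $(\phi^+,\phi^-)$ is thus the image of $(\phi_1,\phi_2)$ under a known affine isometry. By~\eqref{e.ent3},
\begin{equation*}
h(\phi^+|\G)+h(\phi^-|\G)\ge h(\phi^+,\phi^-|\G,n)=h(\phi_1,\phi_2|\G,n)\ge h(\phi_1,\phi_2|\G)-H(n|\tau).
\end{equation*}
On $\partial Q_N$ the field $n$ is a function of $\tau$, so $H(n|\tau)\le\sum_{x\in Q_N^-}H(\nabla_1n(x))$. The increment of $n$ vanishes on regular edges, and is always at most $C(1+|v-u|/T)$ in absolute value. By~\eqref{e.irreg} we get $\E|\nabla_1n(x)|\le C(1+\E|\nabla D(x)|)/T$. Now~\eqref{e.foldH} follows from~\eqref{e.ent2}.
\end{proof}

\section{Quantitative convergence of the surface tension}\label{s.rate}

Patching bounds the free energy of a large square from above by that of smaller ones. The next proposition gives a bound in the opposite direction.

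\begin{proposition}\label{p.cut}
Let $\phi$ be admissible in $Q_N$, let $u:=\E\phi$ and $M\ge1+\|\nabla\phi\|$. For each integer $R\ge16$ with $R^2\le N$,
\begin{equation*}
\F(\phi)\ge\frac1{N^2}\sum_{z\,:\,z+Q_R\subseteq Q_N}\nu\big(Q_R,\nabla u(z)\big)-CM^2R^{-a/4}-CR^4\|\nabla\nabla u\|^2.
\end{equation*}
\end{proposition}

\begin{proof}
Let $T:=\lfloor\sqrt R\rfloor$. We split the proof into three steps.
\begin{itemize}
\item In Step 1, we change the coupling with the field so that $\E[\phi|\eta]$ is close to $u$.
\item In Step 2, we fold repeatedly until the interface itself is close to $u$.
\item In Step 3, we cut it into cells with affine boundary values.
\end{itemize}

\medskip
\textit{Step 1.} Let $\psi:=\phi-u\in h^1_0(Q_N)$, so that $\|\nabla\psi\|\le M$. Partition $\Z^2$ into translates of $Q_T^-$. On each of them, let $X$ be the mean of $\psi$ rounded down to a multiple of $T$. The Poincar\'e inequality gives $\|\psi-X\|\le CMT$. Between two adjacent squares, $X/T$ changes by at most $1$ plus a constant times the mean of $|\nabla\psi|$ over these squares. Moreover $X$ vanishes on the squares which do not meet $Q_N$. Applying~\eqref{e.ent2} with parameter $2$ to these increments, we find
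\begin{equation}\label{e.HX}
H(X)\le CMN^2T^{-2}.
\end{equation}

Write $\eta$ as the image of a standard Gaussian field $\xi$ under the Fourier multiplier $\sqrt S$, with $\phi$ conditionally independent of $\xi$ given $\eta$. Let $\xi'$ be given by Lemma~\ref{l.tal}, and let $\eta'$ be its image under the same multiplier. By~\eqref{e.ent3},
\begin{equation*}
h(\phi|\eta')\ge h(\phi|\xi,\xi',X)=h(\phi|\xi,X)\ge h(\phi|\eta)-H(X).
\end{equation*}
To compare the field terms, we split the multiplier at $|k|=1/T$. As in~\eqref{e.b}, the low-frequency parts of $\eta$ and of $\eta'$ are divergences of stationary fields of variance at most $CT^{-a}$. At high frequencies we have $\sqrt{S(k)}\le CT^{1-a/2}|k|$. Therefore
\begin{equation*}
\E|\eta(\psi)-\eta'(\psi)|\le CN^2MT^{-a/2}+CT^{1-a/2}\,\E\big[\|\xi-\xi'\|_{\ell^2}\|\nabla\psi\|_{\ell^2}\big]\le CN^2M^2T^{-a/2},
\end{equation*}
by Lemma~\ref{l.tal} and~\eqref{e.HX}. Thus coupling $\phi$ with $\eta'$ instead of $\eta$ increases $\F$ by at most $CM^2T^{-a/2}$. Since $X$ is independent of $\eta'$ and $\E\psi=0$,
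\begin{equation}\label{e.quenched}
\|\E[\phi|\eta']-u\|=\|\E[\psi-X|\eta']-\E[\psi-X]\|\le CMT.
\end{equation}
From now on we use this coupling and write $\eta$ for $\eta'$.

\medskip
\textit{Step 2.} Take two copies of an admissible field $\phi$ which are conditionally independent given $\eta$. Fold them with $\chi=0$, a parameter $T'\ge2$ and an independent $\tau$. Let $\tilde\phi$ be one of the two folded fields, chosen by an independent fair coin. Since $f$ is $1$-Lipschitz and takes values in $[0,T']$,
\begin{equation*}
\E[\tilde\phi|\eta]=\E[\phi|\eta],\qquad\|\nabla\tilde\phi\|\le\|\nabla\phi\|,\qquad
\|\tilde\phi-\E[\phi|\eta]\|^2\le\tfrac12\|\phi-\E[\phi|\eta]\|^2+\tfrac14T'^2.
\end{equation*}
Folding preserves the sum of the field terms. So Lemma~\ref{l.fold}, with $\G$ generated by $(\eta,\tau)$, gives $\F(\tilde\phi)\le\F(\phi)+CM^2(\log T')/T'$.

We apply this operation successively with $T'=2^{j/4}T$ for $j=j_0,j_0-1,\ldots,0$. The total cost is at most $CM^2(\log T)/T$, whatever the value of $j_0$. If $j_0$ is large enough, the final conditional variance is at most $T^2+\sum_{j\ge0}2^{-j/2}T^2\le CT^2$. In view of~\eqref{e.quenched}, we have built an admissible field $\Phi$ such that, with $\phi$ the original field,
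\begin{equation}\label{e.Phi}
\|\nabla\Phi\|\le M,\qquad\|\Phi-u\|\le CMT,\qquad\F(\Phi)\le\F(\phi)+CM^2T^{-a/2}.
\end{equation}

\medskip
\textit{Step 3.} Let $e(x):=\E[\V(\nabla\Phi(x))-b(x)\cdot\nabla\Phi(x)]$, and note that $e\ge-C$. For a cell $z+Q_R\subseteq Q_N$, let $u_z$ be the affine function with value $u(z)$ at $z$ and slope $\nabla u(z)$. Let $\zeta_z:=\min(1,T^{-1}\dist(\cdot,z+\partial Q_R))$ on the cell, and
\begin{equation*}
\Phi_z:=u_z+\zeta_z(\Phi-u_z).
\end{equation*}
Denote by $h_z$ the conditional entropy, given $\eta$, of the restriction of $\Phi$ to $z+Q_R^\io$. Then $h(\Phi_z|\eta)=h_z+\sum_{z+Q_R^\io}\log\zeta_z\ge h_z-CTR$. The gradients of $\Phi_z$ and $\Phi$ agree on $z+Q_R^-$, except on a layer $\mathcal L_z$ of at most $CTR$ points. Testing~\eqref{e.var} with $\Phi_z$ gives
\begin{multline}\label{e.cell}
R^2\nu\big(Q_R,\nabla u(z)\big)\le\sum_{z+Q_R^-}e-\frac{h_z}\beta\\
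+C\sum_{\mathcal L_z}\E\Big[1+|\nabla\Phi|^2+|\nabla u(z)|^2+\frac{|\Phi-u|^2+|u-u_z|^2}{T^2}\Big].
\end{multline}

Let $z$ range over the points of one of the $R^2$ translates of $R\Z^2$ for which $z+Q_R\subseteq Q_N$. At most $CN^2/R$ points of $Q_N$ are interior to none of these cells. We reveal $\Phi$ first in the interiors of the cells, and then at the other points from left to right. The chain rule, \eqref{e.ent1} and the Cauchy--Schwarz inequality give
\begin{equation*}
h(\Phi|\eta)\le\sum_zh_z+CN^2MR^{-1/2}.
\end{equation*}
In particular each $h_z$ is finite, as was needed above. Since $e\ge-C$, the sum over $z$ of the first two terms on the right of~\eqref{e.cell} is at most $N^2\F(\Phi)+CN^2MR^{-1/2}$.

We finally average over the $R^2$ translates. A given point belongs to a layer for at most a fraction $CT/R$ of them. For $y\in Q_R$, the difference $(u-u_z)(z+y)$ is a sum of at most $CR^2$ second differences of $u$, whose positions relative to $z$ depend only on $y$. By~\eqref{e.Phi}, the last term of~\eqref{e.cell} thus contributes at most $CN^2(M^2T/R+R^4\|\nabla\nabla u\|^2)$. The proposition follows from~\eqref{e.Phi} and the choice of $T$.
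\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.rate}]
Fix $n\ge2$, $R\ge16$ and $p\in\R^2$, and let $K:=1+|p|$. In $Q_N$, consider the patched field with $g=g_z=l_p$, whose cells are all the squares $z+Q_n\subseteq Q_N$ with $z$ in a uniformly random translate of $n\Z^2$. By Lemma~\ref{l.patch}, as $N\to\infty$,
\begin{equation*}
\F(\Psi)\le\nu(Q_n,p)+CK^2n^{-1/2}+o(1).
\end{equation*}
The function $\E\Psi-l_p$ is bounded uniformly in $N$. By stationarity it is constant at distance more than $n$ from $\partial Q_N$. Hence $\|\nabla\nabla\E\Psi\|\to0$, and Proposition~\ref{p.cut} yields in the limit
\begin{equation*}
\nu(Q_R,p)\le\nu(Q_n,p)+CK^2\big(R^{-a/4}+n^{-1/2}\big).
\end{equation*}
By~\eqref{e.lip} this also holds for $2\le R<16$. Exchanging $n$ and $R$ shows that the sequence is Cauchy, and letting one index tend to infinity gives the rate.
\end{proof}

The limit $\bar\nu$ inherits the bounds~\eqref{e.lip}.

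\section{Strict convexity of the surface tension}\label{s.strict}

\subsection{Comparison of near-minimizers}

The following estimate replaces the second variation formula of the convex theory. It is the only place where the lower bound in~\eqref{e.spec} and the condition $a<1$ are used in an essential way. We set
\begin{equation*}
s:=\frac{1-a}{12}.
\end{equation*}

\begin{proposition}\label{p.comp}
Let $\delta\in(0,1]$ and let $N,L\ge\delta^{-3}$ be integers. Let $\phi_1,\phi_2$ be admissible in $Q_N$ with boundary data $g$, and conditionally independent given $\eta$. Suppose that $M\ge1+\|\nabla\phi_1\|+\|\nabla\phi_2\|$ and
\begin{equation*}
\F(\phi_i)\le\nu(Q_N,g)+M^2\delta,\qquad i=1,2.
\end{equation*}
Then
\begin{equation*}
N^{-2}\,\E\big\|\nabla^L(\phi_1-\phi_2)\big\|_{\ell^1}\le CM^2\delta^{s}.
\end{equation*}
\end{proposition}

\begin{proof}
Let $D:=\phi_1-\phi_2$. We fix the parameters
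\begin{equation}\label{e.param}
R:=\lfloor\delta^{-3/2}\rfloor,\qquad T:=R^{2/3},\qquad\ell:=\lfloor T^{1-s}\rfloor,\qquad\ep:=T^{-1/2}\ell^{a/4}\le1.
\end{equation}
Then $\delta\le T^{-1}\le C\delta$ and $R^2\le\min(N,L)$. The left side of the claim is at most $CM$, so we may assume that $R$ is large. Dividing $L$ by $R$ with remainder gives $\|\nabla_i^LD\|_{\ell^1}\le\|\nabla_i^RD\|_{\ell^1}+R^{-1}\|\nabla_iD\|_{\ell^1}$. The two directions are treated alike, so it suffices to prove that
\begin{equation}\label{e.goal}
\Theta:=N^{-2}\,\E\|\nabla_1^RD\|_{\ell^1}\le CM^2T^{-s}.
\end{equation}
We split the proof into four steps.
\begin{itemize}
\item In Step 1, we extract from $\eta$ an independent component of scale $\ell$.
\item In Step 2, we let a new copy of this component choose the lenses. Near-minimality then bounds the total size of the lenses from above.
\item In Step 3, we bound this size from below in terms of $\Theta$.
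\item In Step 4, we compare the two bounds.
\end{itemize}

\medskip
\textit{Step 1.} Let $\xi$ be a standard Gaussian field, and define a stationary field $\gamma$ by
\begin{equation}\label{e.gamma}
\gamma(\psi):=\frac{\ell^{1-a/2}}{2\sqrt\Lambda}\sum_x\xi(x)\,\nabla_1A_\ell\psi(x).
\end{equation}
The symbol of $\nabla_1A_\ell$ has modulus at most $\ell^{-1}\min(\ell|k|,2)$. The spectral density of $\gamma$ is therefore at most $(4\Lambda)^{-1}\ell^{-a}\min(\ell|k|,2)^2\le\Lambda^{-1}|k|^a\le S(k)$. We may thus write $\eta=\eta_0+\gamma$, with $\eta_0$ Gaussian and independent of $\xi$, and take $(\phi_1,\phi_2)$ conditionally independent of $(\eta_0,\xi)$ given $\eta$.

In~\eqref{e.gamma} we can move the average $A_\ell$ onto $\xi$, which produces centered variables of variance $\ell^{-2}$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{e.work}
|\E\,\gamma(\phi_i-g)|\le CN^2M\ell^{-a/2}.
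\end{equation}

\medskip
\textit{Step 2.} A \emph{block} is a square $z+Q_{5R}\subseteq Q_N$ with $z\in z_0+5R\Z^2$. The deterministic offset $z_0\in R\{0,\ldots,4\}^2$ is chosen in Step 3. On each block we set
\begin{equation*}
\chi:=T\min\big(1,R^{-1}\dist(\cdot,z+\partial Q_{5R})\big),
\end{equation*}
and we set $\chi:=0$ elsewhere. The components $B$ of $\{\chi>0\}$ are the interiors of the blocks, and we may take $\kappa=T/R=T^{-1/2}$.

Let $\tau$ and a copy $\gamma'$ of $\gamma$ be independent of each other and of everything above. Given $(\phi_1,\phi_2,\tau)$, the variable $\gamma'(Y_{j,B})$ is a centered Gaussian. We define
\begin{equation*}
\omega_{j,B}:=\mathbf 1_{\{\gamma'(Y_{j,B})>0\}},
\end{equation*}
except that we toss a fair coin if its variance is zero. These bits satisfy the hypothesis of Lemma~\ref{l.fold}. We couple the folded fields $\phi^\pm$ of~\eqref{e.fold} with
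\begin{equation*}
\eta^\pm:=\eta_0+\sqrt{1-\ep^2}\,\gamma\pm\ep\gamma',
\end{equation*}
respectively. Each of $\eta^+$ and $\eta^-$ has the same law as $\eta$.

Let $\G$ be generated by $(\eta_0,\xi,\gamma',\tau)$. Then $h(\phi^\pm|\eta^\pm)\ge h(\phi^\pm|\G)$ and $h(\phi_1,\phi_2|\G)=h(\phi_1|\eta)+h(\phi_2|\eta)$. By Lemma~\ref{l.fold} both folded fields are admissible, and their energies and entropies are controlled. For the field terms, write $\psi:=\phi_1+\phi_2-2g$. Then
\begin{equation*}
\eta^+(\phi^+-g)+\eta^-(\phi^--g)=\eta(\psi)-\big(1-\sqrt{1-\ep^2}\big)\gamma(\psi)+\ep\gamma'(\phi^+-\phi^-).
\end{equation*}
By~\eqref{e.work}, the expectation of the middle term is at most $C\ep^2N^2M\ell^{-a/2}=CN^2M/T$ in absolute value. Since $f(D)-f(0)$ is independent of $\gamma'$,
\begin{equation*}
\E\,\gamma'(\phi^+-\phi^-)=\sum_{j,B}\E\big[\gamma'(Y_{j,B})_+\big]=c\,\ell^{1-a/2}\,\E\sum_{j,B}\|\nabla_1A_\ell Y_{j,B}\|_{\ell^2}.
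\end{equation*}
By~\eqref{e.var} we have $\F(\phi^+)+\F(\phi^-)\ge2\nu(Q_N,g)\ge\F(\phi_1)+\F(\phi_2)-2M^2/T$. Combining these estimates with Lemma~\ref{l.fold}, we obtain
\begin{equation}\label{e.upper}
\ep\,\ell^{1-a/2}\,N^{-2}\,\E\sum_{j,B}\|\nabla_1A_\ell Y_{j,B}\|_{\ell^2}\le CM^2\,\frac{\log T}T.
\end{equation}

\medskip
\textit{Step 3.} We prove that, for a suitable offset $z_0$,
\begin{equation}\label{e.lower}
N^{-2}\,\E\sum_{j,B}\|\nabla_1A_\ell Y_{j,B}\|_{\ell^2}\ge\frac{c\,\theta^{3/2}}{\sqrt{TR}},\qquad\text{where }\theta:=\Big(\frac\Theta{25}-CM^2\frac\ell T\Big)_+.
\end{equation}

Call $z+[R,2R)^2$ the \emph{core} of the block $z+Q_{5R}$. As $z_0$ takes its $25$ values, the cores cover all but $CRN$ of the points at which $\nabla_1^RA_\ell D$ can be non-zero. By~\eqref{e.func}, omitting these points and replacing $D$ by $A_\ell D$ changes $\Theta$ by at most $CM(\sqrt{R/N}+\ell/R)\le CM\ell/T$. So we may choose $z_0$ such that
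\begin{equation}\label{e.cores}
N^{-2}\,\E\sum_{\text{cores}}|\nabla_1^RA_\ell D|\ge\frac\Theta{25}-CM\frac\ell T.
\end{equation}

The \emph{rows} of a block are the $R$ segments $z+[R,3R)\times\{y\}$ with $R\le y<2R$. We say that the index $j$ is \emph{visible} on a row of $B$ if $A_\ell Y_{j,B}\ge T$ at some point of this row. Let $n_B$ be the number of pairs formed by a row of $B$ and an index visible on it. We first show that there are many such pairs.

Let $\Gamma:=A_\ell|\nabla D|$. Then $|\nabla_1A_\ell D|\le\Gamma$. Moreover, joining two points by a horizontal and a vertical path shows that the mean of $|D-A_\ell D(x)|$ over $x+Q_\ell^-$ is at most $2\ell\,\Gamma(x)$. Call $x$ \emph{good} if $\Gamma(x)\le T/(8\ell)$. Suppose that $x$ is a good point of a row, and that $c_j$ lies in the interval $I_x$ with endpoints $A_\ell D(x)$ and $A_\ell D(x+e_1)$. Since $\chi=T$ on $x+Q_\ell^-$,
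\begin{equation*}
A_\ell Y_{j,B}(x)\ge2\big(T-|A_\ell D(x)-c_j|-2\ell\,\Gamma(x)\big)\ge T,
\end{equation*}
so $j$ is visible on the row. Given $D$, the expected number of visible indices on the row is therefore at least $(2T)^{-1}$ times the measure of the union of the $I_x$ over its good points.

The union of the $I_x$ over all points of the row is an interval. Its length is at least $R|\nabla_1^RA_\ell D(x)|$ for each of the $R$ points $x$ of the row which lie in the core. It is thus at least the sum of $|\nabla_1^RA_\ell D|$ over these points. A point $x$ which is not good contributes a length of at most $\Gamma(x)\le8\ell\,\Gamma(x)^2/T$. We sum over the rows, which are disjoint, and use~\eqref{e.cores} and $\|\Gamma\|_{\ell^2}\le\|\nabla D\|_{\ell^2}$. This gives
\begin{equation}\label{e.count}
\E\sum_Bn_B\ge\frac{N^2\theta}{2T}.
\end{equation}

We next use the fact that the lenses have disjoint supports, so that most of them are thin. Fix $B$. For an index $j$ and a row $y$, let $m_{j,y}$ and $d_{j,y}$ be the sums of $A_\ell Y_{j,B}$ and of $|\nabla_1A_\ell Y_{j,B}|^2$ over the whole horizontal line containing the row. On this line the function $A_\ell Y_{j,B}$ exceeds $T/2$ at no more than $2m_{j,y}/T$ points. If $j$ is visible, it thus decreases by at least $T/2$ within $2m_{j,y}/T$ steps. The Cauchy--Schwarz inequality then gives $8d_{j,y}m_{j,y}\ge T^3$. By H\"older's inequality, first in $y$ and then in $j$,
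\begin{equation*}
n_B\le\frac2T\sum_{j,y}(d_{j,y}m_{j,y})^{1/3}\le\frac{2R^{1/3}}T\Big(\sum_j\|\nabla_1A_\ell Y_{j,B}\|_{\ell^2}\Big)^{2/3}\Big(\sum_{j,y}m_{j,y}\Big)^{1/3}.
\end{equation*}
Since $\sum_jY_{j,B}\le2T\mathbf 1_B$, the last sum is at most $50TR^2$. Hence
\begin{equation*}
\sum_j\|\nabla_1A_\ell Y_{j,B}\|_{\ell^2}\ge cT(n_B/R)^{3/2}.
\end{equation*}
There are at most $N^2/R^2$ blocks. By Jensen's inequality and~\eqref{e.count}, we have $\E\sum_Bn_B^{3/2}\ge cN^2R(\theta/T)^{3/2}$. This proves~\eqref{e.lower}.

\medskip
\textit{Step 4.} By~\eqref{e.param},
\begin{equation*}
\frac{\ep\,\ell^{1-a/2}}{\sqrt{TR}}=T^{-7/4}\ell^{1-a/4}\ge c\,T^{-1+\frac{1-a}4-s}=c\,T^{-1+2s}.
\end{equation*}
Comparing~\eqref{e.upper} and~\eqref{e.lower} gives $\theta^{3/2}\le CM^2T^{-2s}\log T$, and so $\theta\le CM^2T^{-s}$. Since $\ell/T\le T^{-s}$, this proves~\eqref{e.goal}.
\end{proof}

\subsection{Proof of Theorem~\ref{t.strict}}

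Let $p\ne q$, and set $K:=1+|p|+|q|$, $\bar p:=(p+q)/2$ and $\mathbf n:=(p-q)/|p-q|$. Denote by $d$ the left side of~\eqref{e.strict}. For a large integer $n$, let $L:=n^2$ and $N:=n^4$, and define $w\in h^1_0(Q_N)$ by
\begin{equation*}
w(x):=\tfrac12|p-q|\min\big(\dist(\mathbf n\cdot x,n^3\Z),\dist(x,\partial Q_N)\big),\qquad x\in Q_N.
\end{equation*}
For all but a fraction $O(1/n)$ of the points $x\in Q_N$, the function $l_{\bar p}+w$ is affine on the ball of radius $2L$ around $x$. Its slope there is $p$ or $q$, and each slope occurs for a fraction $\frac12+O(1/n)$ of the points.

Tile $Q_N$ by cells of side $n$. Let $\Psi_1$ be the patched field for $g=l_{\bar p}+w$, and $\Psi_2$ the one for $g=l_{\bar p}$. In both cases $g_z$ is affine with slope $\nabla g(z)$. We take the two fields conditionally independent given $\eta$. Both have boundary data $l_{\bar p}$. By Lemma~\ref{l.patch} and Theorem~\ref{t.rate}, as $n\to\infty$,
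\begin{equation*}
\F(\Psi_1)\le\nu(Q_N,\bar p)+d+o(1),\qquad\F(\Psi_2)\le\nu(Q_N,\bar p)+o(1).
\end{equation*}
In particular $d\ge0$, by~\eqref{e.var}. If $d\ge1$ there is nothing to prove. Otherwise, let $\delta\in(d,1]$. For large $n$, Proposition~\ref{p.comp} applies with $M=CK$. On the other hand $\|\Psi_1-\Psi_2-w\|\le CKn=o(L)$, so
\begin{equation*}
N^{-2}\,\E\|\nabla^L(\Psi_1-\Psi_2)\|_{\ell^1}\ge\tfrac12|p-q|-o(1).
\end{equation*}
Hence $|p-q|\le CK^2\delta^s$. Letting $\delta$ decrease to $d$ gives~\eqref{e.strict}.\qed

\section{Limit shapes and ergodic states}\label{s.shape}

\subsection{Quantitative convergence to the limit shape}

\begin{proof}[Proof of Theorem~\ref{t.shape}]
In this proof the constants may depend on $u_0$. We assume that $N$ is large and set $r:=N^{-a/32}$.

We use twice the following consequence of~\eqref{e.lip} and of the Lipschitz continuity of $\nabla u_0$. Let $U'$ be an axis-parallel square whose corners are within distance $t\le\frac14$ of those of $U$. Let $w\in H^1_0(U)$ and $w'\in H^1_0(U')$ be related by the homothety between the two squares, with heights scaled so that gradients are preserved. If $\|\nabla w\|_{L^2}\le C$, then
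\begin{equation}\label{e.dilate}
\Big|J(u_0+w)-\int_{U'}\bar\nu(\nabla u_0+\nabla w')\Big|\le Ct.
\end{equation}

\medskip
\textit{Step 1. Lower bound on the free energy.} Let $L:=\lceil\sqrt N\rceil$, $R:=\lfloor N^{1/8}\rfloor$ and $N':=N+2L$. In $Q_{N'}$, consider the patched field with $g=g_N$ and a single cell $y+Q_N$, where $y$ is uniform in $Q_L^-$ and $g_y=g_N(\cdot-y)$. By Lemma~\ref{l.patch}, its value of $\F$ is at most $\nu(Q_N,g_N)+CN^{-1/4}$.

Its mean $u$ is $g_N$ plus the average over $y$ of the translates of $\E\phi_N-g_N$. Since $\|\nabla\phi_N\|\le C$, we have $\|\nabla u\|\le C$ and $\|\nabla\nabla u\|\le C/L$. At the $O(RN)$ points $z\in Q_{N'}^-$ for which $z+Q_R\not\subseteq Q_{N'}$, we have $\nabla u(z)=\nabla g_N(z)$. Proposition~\ref{p.cut} and Theorem~\ref{t.rate} therefore give
\begin{equation*}
\nu(Q_N,g_N)\ge N^{-2}\sum_{Q_{N'}^-}\bar\nu(\nabla u)-Cr.
\end{equation*}
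Interpolate $u-g_N$ affinely on the triangles obtained by halving the unit squares, and rescale by $N$. This gives $w'\in H^1_0((0,N'/N)^2)$. By~\eqref{e.lip} and the bound on $\|\nabla\nabla u\|$, the normalized sum above is within $C/L$ of the integral of $\bar\nu(\nabla u_0+\nabla w')$. By~\eqref{e.dilate}, we conclude that $\nu(Q_N,g_N)\ge J(\bar u)-Cr$.

\medskip
\textit{Step 2. Upper bound on the free energy.} Shrink $\bar u-u_0$ onto $(2r,1-2r)^2$, extend it by zero, mollify it at scale $r$, and add $u_0$. Call the result $v$. By~\eqref{e.dilate}, \eqref{e.lip} and the convexity of $\bar\nu$,
\begin{equation}\label{e.v}
v-u_0\in C_c^\infty(U),\qquad|\nabla v|\le Cr^{-1},\qquad|\nabla\nabla v|\le Cr^{-2},\qquad J(v)\le J(\bar u)+Cr.
\end{equation}
Let $\Psi$ be the patched field in $Q_N$ with $g=v_N:=Nv(\cdot/N)$, with a grid of cells of side $\lfloor\sqrt N\rfloor$, and with $g_z$ affine of slope $\nabla v_N(z)$. It has the same boundary values as $\phi_N$. Lemma~\ref{l.patch} and Theorem~\ref{t.rate} give
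\begin{equation*}
\F(\Psi)\le J(v)+Cr^{-3}N^{-a/8}\le J(\bar u)+Cr,\qquad\|\Psi-v_N\|\le Cr^{-1}\sqrt N.
\end{equation*}
Together with Step 1 and~\eqref{e.var}, this shows that $|\nu(Q_N,g_N)-J(\bar u)|\le Cr$ and that $\F(\Psi)\le\nu(Q_N,g_N)+Cr$.

\medskip
\textit{Step 3. The shape.} Take $\Psi$ and $\phi_N$ conditionally independent given $\eta$, and let $D:=\phi_N-\Psi$. By~\eqref{e.apriori} we have $\|\nabla\Psi\|\le C$. So Proposition~\ref{p.comp} applies with $M=C$, $\delta=r$ and $L=\lceil\sqrt N\rceil$. The function $\nabla_iA_LD$ is an average of translates of $\nabla_i^LD$. By~\eqref{e.func},
\begin{equation*}
N^{-2}\,\E\|D\|_{\ell^2}\le CN^{-2}\,\E\|\nabla^LD\|_{\ell^1}+CL/N\le Cr^s.
\end{equation*}
With the bounds of Step 2, this gives $\E\|N^{-1}\phi_N(\lfloor N\cdot\rfloor)-v\|_{L^2(U)}\le Cr^s$.

It remains to compare $v$ with $\bar u$. Let $K:=1+|\nabla v|+|\nabla\bar u|$, so that $\int_UK^2\le C$. Since $J((v+\bar u)/2)\ge J(\bar u)$, Theorem~\ref{t.strict}, \eqref{e.v} and Jensen's inequality give $\int_UK^{-2}|\nabla v-\nabla\bar u|\le Cr^s$. Splitting $U$ according to whether $K\le t$, we obtain
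\begin{equation*}
\|v-\bar u\|_{L^2(U)}\le C\int_U|\nabla v-\nabla\bar u|\le Ct^2r^s+Ct^{-1}.
\end{equation*}
The choice $t=r^{-s/3}$ completes the proof, with $\alpha=as/96$.
\end{proof}

\subsection{Ergodic states of prescribed tilt}

\begin{proof}[Proof of Theorem~\ref{t.erg}]
Here the constants may depend on $p$. Let $\phi_N$ be the Gibbs field in $Q_N$ with boundary data $l_p$, extended by $l_p$. Fix $L\ge4$. Let $\Psi$ be a conditionally independent patched field with $g=g_z=l_p$ and a grid of cells of side $\lfloor\sqrt L\rfloor$. For large $N$, Lemma~\ref{l.patch} and Theorem~\ref{t.rate} give $\F(\Psi)\le\nu(Q_N,p)+CL^{-a/8}$ and $\|\Psi-l_p\|\le C\sqrt L$. By Proposition~\ref{p.comp} with $\delta=L^{-a/8}$,
\begin{equation}\label{e.meso}
\limsup_{N\to\infty}N^{-2}\sum_{x\in Q_N^-}\E|\nabla^L\phi_N(x)-p|\le CL^{-as/8}.
\end{equation}

Translate the pair $(\eta,\nabla\phi_N)$ by a uniform point of $Q_N^-$. By~\eqref{e.apriori} the resulting laws are tight. Let $\mu$ be a limit point. It is translation invariant and has square integrable gradients. It is a Gibbs state, because the resampling kernel of a finite set depends continuously on finitely many coordinates.

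Let $\mathcal I$ be the $\sigma$-algebra of translation invariant events. Under $\mu$ we have $\E[\nabla\phi(0)|\mathcal I]=\E[\nabla^L\phi(0)|\mathcal I]$ for every $L$. By~\eqref{e.meso} and Fatou's lemma, this conditional expectation equals $p$ almost surely. Thus almost every ergodic component of $\mu$ has tilt $p$ and square integrable gradients.

The law of $\eta$ is ergodic, since its spectral measure has a density. So almost every component has this law as its first marginal. Finally, each invariant event agrees $\mu$-almost surely with a tail event~\cite[Proposition 14.9]{Ge}, which resampling in a finite set does not affect. Hence almost every component is a Gibbs state.
\end{proof}

\end{document}
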